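# The reliability function of the frequency-based channel with unlimited input resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A message is stored as a probability vector on $n$ types and read through $N=rn$ independent samples. Tamir and Weinberger gave an achievable rate and achievable error exponents for this channel, and asked for upper bounds on the exponent. For every fixed $r>0$ we determine the capacity, with a strong converse, and the exact error exponent on an interval of rates below capacity. When $r\to\infty$, at any speed, the exponent near capacity has a closed form, which is attained by a bound valid for all $n$ and $N$. We also find the exponent to first order as the rate tends to zero, and at every fixed fraction of capacity as $r\to0$.

## 1. Introduction

### 1.1 The channel and previous results

A codeword is a probability vector $p$ on $\{1,\dots,n\}$. The receiver draws $N$ independent samples from $p$ and sees their count vector $z$. Its law is
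$$W(z|p)=N!\prod_i \frac{p_i^{z_i}}{z_i!},\qquad |z|:=\sum_i z_i=N.$$
Put $r=N/n$. Let $\varepsilon(n,N,M)$ be the least average error probability of a code with $M$ codewords. The rate of such a code is $\frac1n\log M$, with natural logarithms.

For fixed $R,r>0$, let $\underline E(R,r)$ and $\overline E(R,r)$ be the lower and upper limits of $-\frac1n\log\varepsilon(n,\lfloor rn\rfloor,\lceil e^{nR}\rceil)$. Write $\Psi(t)=(1+t)\log(1+t)-t\log t$.

The best previous results known to me are as follows.

* Tamir and Weinberger [1] proved a random-coding exponent $E^{\rm TW}(R,r)$ for Dirichlet codebooks. It is positive below a rate $R^{\rm TW}(r)$, which is at most $\frac12\log r-\frac12\log\log r+o(1)$ (see Section 2.2). They also proved an expurgated exponent. They left upper bounds on the exponent as an open problem.
* Gerzon, Shomorony and Weinberger [2] studied pools of $ng$ objects, with $g\to\infty$ and $r\asymp g$, by reduction to a Poisson channel. They proved the weak converse $\frac12\log r+o(1)$, which also holds for unlimited resolution. They achieved $\frac12\log r-\Psi(r/g)-o(1)$ when $n\ge g^{1+\zeta}$ for some $\zeta>0$. Taking $g/r$ large gives capacity $\frac12\log r+o(1)$ in our model when $r\to\infty$ and $r\le n^{1-\zeta}$.
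* Tamir, Weinberger and Guillén i Fàbregas [3] achieved $(\frac12-o(1))\log r$ when $r$ is any fixed power of $n$. Su, Wang and Guruswami [4] did so with low-complexity codes.

I know of no earlier result that determines the error exponent at any rate below capacity.

### 1.2 New results

Let $w_y(k)=e^{-y}y^k/k!$ be the Poisson law of mean $y\ge0$. Throughout, $\rho\ge0$ and $\alpha=1/(1+\rho)$.

A *weight* is a sequence $q:\mathbb N_0\to[0,\infty)$ of at most exponential growth. It need not be summable. Put
$$F_\alpha(y,q)=\sum_k w_y(k)^\alpha q(k)^{1-\alpha},\qquad D_\alpha(w_y\|q)=-\frac{\log F_\alpha(y,q)}{1-\alpha}\quad(\alpha<1),$$
and $D_1(w_y\|q)=\sum_k w_y(k)\log\frac{w_y(k)}{q(k)}$. Call $q$ **$\rho$-admissible** if $D_\alpha(w_y\|q)\le0$ for all $y\ge0$. Define
$$Z(q,s)=\sum_k q(k)e^{-sk},\qquad C_\rho(r)=\inf\{rs+\log Z(q,s):\ s\ge0,\ q\text{ is }\rho\text{-admissible}\}.\tag{1}$$
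This is a single-letter quantity, and (6) below writes it as a convex program. Set
$$E_{\rm r}(R,r)=\sup_{0\le\rho\le1}\rho\,(C_\rho(r)-R),\qquad E_{\rm sp}(R,r)=\sup_{\rho\ge0}\rho\,(C_\rho(r)-R).$$
Finally, let $C(r)=\sup\{I(X;Y):X\ge0,\ \mathbb EX\le r,\ Y|X\sim w_X\}$ be the capacity of the discrete-time Poisson channel.

**Theorem 1 (fixed $r$).** Let $r>0$.

(a) For all $R>0$,
$$E_{\rm r}(R,r)\le\underline E(R,r)\le\overline E(R,r)\le E_{\rm sp}(R,r).$$

(b) The capacity is $C_0(r)=C(r)$. For $R<C(r)$ we have $E_{\rm r}(R,r)>0$. For $R>C(r)$ the error probability tends to $1$.

(c) We have $C_1(r)<C(r)$, and the bounds in (a) coincide for all $R\ge C_1(r)$.

The next bound is explicit. It has no prefactor and no growth condition on $r$. Define
$$e_{\rm r}(\mu)=\begin{cases}\frac12(\mu-1-\log\mu),&1\le\mu\le2,\\[2pt] \frac12\log(e\mu/4),&\mu\ge2.\end{cases}$$

**Theorem 2 (all lengths).** Let $n\ge2$ and $N,M\ge1$.

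(a) If $\mu:=rM^{-2/(n-1)}\ge1$, then $M$ independent Dirichlet$(\frac12,\dots,\frac12)$ codewords have expected maximum-likelihood error probability at most $e^{-(n-1)e_{\rm r}(\mu)}$.

(b) If $\mu':=r(4M)^{-2/(n-1)}\ge4$, then some code with $M$ codewords has maximal error probability at most $e^{-(n-1)\mu'/8}$.

For every $r\ge2$ and $R<\frac12\log r$, the exponent in (a) is strictly larger than $E^{\rm TW}(R,r)$; see Section 2.2. Near capacity it is asymptotically optimal.

**Theorem 3 (growing $r$).** Let $n\to\infty$ and $r\to\infty$ at any relative speed, and suppose $rM^{-2/(n-1)}\to\mu\in(0,\infty)$. If $\mu<1$, then $\varepsilon(n,N,M)\to1$. If $\mu\ge1$, then
$$\limsup-\tfrac1n\log\varepsilon(n,N,M)\le\tfrac12(\mu-1-\log\mu).$$
For $1\le\mu\le2$ the limit exists and equals the right-hand side.

**Theorem 4 (low rate, or small $r$).**

(a) There is an absolute constant $R_0>0$ such that, for all $r>0$ and $0<R<R_0$,
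$$\frac r2\log\frac1R-r-R\le\underline E(R,r)\le\overline E(R,r)\le\frac r2\log\frac1R+\frac r2\log\Big(8\log\frac1R\Big).$$

(b) For $0<\theta\le1$, both $\underline E(\theta C(r),r)/C(r)$ and $\overline E(\theta C(r),r)/C(r)$ converge as $r\to0$ to
$$\begin{cases}\frac12-\theta,&\theta\le\frac14,\\ (1-\sqrt\theta)^2,&\theta\ge\frac14.\end{cases}$$

For fixed $r$, the exact exponent at the rates where $E_{\rm r}<E_{\rm sp}$ remains open, as it does for most classical channels.

**Methods and credit.** The usual Poisson approximation does not preserve exponents, because deviations of the total count also have probability $e^{-\Theta(n)}$. Our converse instead chooses the Poisson intensity separately for each codeword, so that the tilted channel produces slightly more than $N$ samples.

The link to the Poisson channel is used in [2]. Tilting and the straight-line argument come from Shannon, Gallager and Berlekamp [6]. Varying the reference measure continuously with the order follows Augustin's method, as developed by Nakiboğlu [7]. The constant-composition estimate in Section 3 follows Poltyrev [8]. Reference measures of the shape $k^{-1/2}e^{-sk}$ with an adjusted mass at zero appear in Poisson capacity bounds [10]. The functions in Theorems 2 and 3 are Poltyrev's exponents for the unconstrained Gaussian channel [9].

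We use two bounds of Gallager [5, §§5.6–5.7]. Let $W$ be any channel with countable output, and let $X,X'$ be i.i.d. inputs. For $0\le\rho\le1$, a code of $M$ independent copies of $X$ has expected maximum-likelihood error probability at most
$$M^\rho\sum_z\big(\mathbb E\,W(z|X)^\alpha\big)^{1/\alpha}.\tag{2}$$
For $\rho\ge1$, some code with $M$ codewords has maximal error probability at most
$$\Big(4M\,\mathbb E\Big[\Big(\sum_z\sqrt{W(z|X)W(z|X')}\Big)^{1/\rho}\Big]\Big)^\rho.\tag{3}$$

## 2. The finite-length bound

### 2.1 Proof of Theorem 2

Let $\psi=\Gamma'/\Gamma$. For $x>0$ put
$$\delta_b(x)=\log\Gamma(x+b)-(x+b-\tfrac12)\log x+x-\tfrac12\log2\pi .$$
Then $\delta_b(x)\to0$ as $x\to\infty$, and $\delta_b'(x)=\psi(x+b)-\log x-(b-\frac12)/x$.

The function $\psi$ is concave, with $\int_x^{x+1}\psi=\log x$ and $\psi(x+1)-\psi(x)=1/x$. The midpoint inequality gives $\psi(x+\frac12)\ge\log x$. Concavity and the trapezoid inequality give, for $b\ge1$,
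$$\psi(x+b)\le\psi(x+1)+\frac{b-1}x\le\log x+\frac{b-1/2}x .$$
So $\delta_{1/2}$ is nondecreasing and nonpositive. For $b\geq1$, $\delta_b$ is nonincreasing and nonnegative.

Direct substitution gives
$$\frac{\Gamma(\alpha x+b)^{1/\alpha}}{\alpha^x\,\Gamma(x+b)}=(2\pi)^{\rho/2}\Big(\frac{x^\rho}{(1+\rho)^{1+\rho}}\Big)^{b-1/2}\exp\Big(\frac{\delta_b(\alpha x)}\alpha-\delta_b(x)\Big).\tag{4}$$
The last factor is at most $1$ for $b=\frac12$, and at least $1$ for $b\ge1$. For $b=\frac12$ and $x=0$, the left side is $\pi^{\rho/2}\le(2\pi)^{\rho/2}$.

Put $\nu=(n-1)/2$. Stirling's upper bound, together with $\sqrt2\,e^{-5/12}<1$, gives
$$\Gamma(n/2)\le\sqrt{2\pi}\,(n/2)^\nu e^{-n/2+1/(6n)}\le\sqrt\pi\,\Big(\frac n{2e}\Big)^\nu .$$

(a) A Dirichlet$(\frac12,\dots,\frac12)$ vector $P$ has moments
$$\mathbb E\prod_iP_i^{x_i}=\frac{\Gamma(n/2)}{\pi^{n/2}}\cdot\frac{\prod_i\Gamma(x_i+\frac12)}{\Gamma(n/2+\sum_i x_i)} .$$
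Let $|z|=N$. Apply (4) with $(x,b)=(z_i,\frac12)$ for each $i$, and with $(x,b)=(N,n/2)$. The powers of $\alpha$ cancel, and we get
$$\frac{(\mathbb E\,W(z|P)^\alpha)^{1/\alpha}}{\mathbb E\,W(z|P)}\le\Big(\frac{\Gamma(n/2)(2\pi)^\nu}{\pi^{n/2}}\Big)^\rho\Big(\frac{(1+\rho)^{1+\rho}}{N^\rho}\Big)^\nu\le\Big(\frac{(1+\rho)^{1+\rho}}{(er)^\rho}\Big)^\nu .$$
Now $\sum_z\mathbb EW(z|P)=1$ and $M=(r/\mu)^\nu$. Hence (2) is at most $[(1+\rho)^{1+\rho}(e\mu)^{-\rho}]^\nu$. Take $\rho=\min(\mu-1,1)$.

(b) Here $\sum_z\sqrt{W(z|p)W(z|p')}=\langle\sqrt p,\sqrt{p'}\rangle^N$. Let $U$ be uniform on the unit sphere of $\mathbb R^n$. The vector $\sqrt P$ has the law of $U$ conditioned on the positive orthant, an event of probability $2^{-n}$. So, with $x=N/(2\rho)$,
$$\mathbb E\langle\sqrt P,\sqrt{p'}\rangle^{2x}\le2^{n-1}\mathbb E|U_1|^{2x}=4^\nu\,\frac{\Gamma(n/2)\Gamma(x+\frac12)}{\sqrt\pi\,\Gamma(x+n/2)}\le\Big(\frac{4\rho}{er}\Big)^\nu .$$
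The last step uses $\Gamma(x+\frac12)/\Gamma(x+n/2)=x^{-\nu}e^{\delta_{1/2}(x)-\delta_{n/2}(x)}\le x^{-\nu}$. Thus (3) is at most $(4\rho/(e\mu'))^{\nu\rho}$. Take $\rho=\mu'/4$. ∎

### 2.2 Comparison with [1]

After optimizing its threshold parameter, the exponent of [1, Theorem 1] is
$$E^{\rm TW}(R,r)=\sup_{a>1/2,\ \xi>0}\frac{[\Lambda-\xi\Delta(r)-R]_+}{1+\xi}.$$
Here $\Delta$ is an explicit function with $\Delta(r)\ge\Psi(r)/2$, and
$$\Lambda=a\Psi(\xi r/a)-(a-\tfrac12)\log(a+\xi r)-\tfrac12\log2\pi+\log\Gamma(a).$$
Since $\partial_a\Lambda=\psi(a)-\log a-\frac{a-1/2}{a+\xi r}<0$, the best choice is $a\downarrow\frac12$. Using $\sup_t(\Psi(t)-st)=-\log(1-e^{-s})$, we obtain
$$R^{\rm TW}(r):=\sup_{a,\xi}(\Lambda-\xi\Delta)=\tfrac12\log r-\tfrac12\log\big(2r(1-e^{-\Delta(r)/r})\big).$$

The function $2r(1-e^{-\Psi(r)/(2r)})$ increases with $r$, exceeds $1.5>4/e$ at $r=2$, and is asymptotic to $\log r$. This proves the estimate in Section 1.1. It also gives, for $r\ge2$,
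$$R^{\rm TW}(r)-R<\tfrac12\log(er/4)-R\le e_{\rm r}(re^{-2R}).$$
Since $E^{\rm TW}\le[R^{\rm TW}-R]_+$, Theorem 2(a) is strictly better at every $R<\frac12\log r$.

In the example of [1], where $r=400$, the achievable rate rises from about $1.93$ to $2.99$. At $R=1.9$ the exponent rises from $0.03$ to $0.90$ by part (a), and to more than $1.11$ by part (b).

## 3. The function $C_\rho$ and achievability

By Jensen's inequality, $D_\alpha(w_y\|q)$ is nondecreasing in $\alpha$. So a $\rho$-admissible weight is admissible for all larger $\rho$, and $C_\rho$ is nonincreasing in $\rho$. Admissibility at $y=0$ says that $q(0)\ge1$. The weight $q\equiv1$ is always admissible. Hence $0\le C_\rho(r)\le\Psi(r)$.

**A convex form.** Given $q$, $s\ge0$ and $Z>0$, put
$$Q(k)=\frac{q(k)e^{-sk}}Z,\qquad\lambda=\frac{1-e^{-\rho s}}\rho,\qquad x=ye^{\rho s}.$$
Then $s=\sigma_\rho(\lambda):=-\rho^{-1}\log(1-\rho\lambda)$. For $\rho=0$ read $\lambda=s$, $\sigma_0(\lambda)=\lambda$ and $1/\rho=\infty$. From $w_x(k)=w_y(k)e^{\rho sk+y-x}$ and $\alpha\rho=1-\alpha$ we get
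$$D_\alpha(w_x\|Q)=D_\alpha(w_y\|q)+\lambda x+\log Z.\tag{5}$$

Let $\mathcal Q$ be the set of nonnegative sequences with sum at most $1$. It is convex, and compact under pointwise convergence. Using (5) in both directions,
$$C_\rho(r)=\inf_{Q\in\mathcal Q,\ 0\le\lambda<1/\rho}\ \sup_{x\ge0}f_x(Q,\lambda),\qquad f_x(Q,\lambda)=D_\alpha(w_x\|Q)-\lambda x+r\sigma_\rho(\lambda).\tag{6}$$
Each $f_x$ is convex. It is lower semicontinuous, by dominated convergence if $\alpha<1$ and by Fatou's lemma if $\alpha=1$. Since $f_0\ge r\sigma_\rho(\lambda)$, the sublevel sets of $f_0$ are compact. Therefore the infima in (6) and (1) are attained.

Write $d(a\|b)=a\log(a/b)-a+b$. For a finitely supported law $P$ on $[0,\infty)$, let $\bar x$ be its mean and put
$$I_\alpha(P)=\min_{Q\in\mathcal Q}\sum_xP(x)D_\alpha(w_x\|Q).$$

**Lemma 5.** Fix $r>0$.

(i) If $\rho>0$ and $c<C_\rho$, some finitely supported $P$ satisfies $\rho I_\alpha(P)-d(r\|\max(\bar x,r))\ge\rho c$.

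(ii) $C_0=C(r)$, and $C_\rho\to C_0$ as $\rho\downarrow0$.

(iii) $C_1<C_0$.

(iv) $C_\rho\to0$ as $\rho\to\infty$.

*Proof.* Let $\rho\ge0$ and $c<C_\rho$. The closed sets $\{f_x\le c\}$ have empty intersection, and one of them is compact. So finitely many of the $f_x$ have maximum greater than $c$ everywhere.

We use the following theorem of the alternative [11]: if finitely many real convex functions on a convex set have maximum at least $c$ everywhere, then so does some convex combination of them. It gives a finitely supported $P$ with
$$\sum_xP(x)D_\alpha(w_x\|Q)-\lambda\bar x+r\sigma_\rho(\lambda)\ge c\tag{7}$$
wherever the chosen $f_x$ are all finite.

To extend (7) to every $Q$, apply it to $(1-t)Q+tQ_*$, where $Q_*(k)=2^{-k-1}$. This makes each divergence finite and increases it by at most $-\log(1-t)$. Then let $t\to0$.

(i) In (7), choose $1-\rho\lambda=r/\max(\bar x,r)$ and minimize over $Q$.

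(ii) Take $\rho=0$ in (7). Letting $\lambda\to\infty$ with $Q=Q_*$ shows $\bar x\le r$. Taking $\lambda=0$ and $Q=\sum_xP(x)w_x$ shows that $P$ has mutual information at least $c$. Thus $C(r)\ge C_0$. Conversely, if $\mathbb EX\le r$, then $I(X;Y)\le\mathbb ED_1(w_X\|Q)\le\sup_xf_x(Q,\lambda)$ for all $Q$ and $\lambda$.

Now let $c<C_0$. For $x\ge0$ and $\alpha<1$, consider the closed subsets of $\mathcal Q\times[0,\infty)$ defined by $D_\alpha(w_x\|Q)-\lambda x+r\lambda\le c$. They have empty intersection, because $D_\alpha\uparrow D_1$ as $\alpha\uparrow1$. Those with $x=0$ are compact, so a finite subfamily has empty intersection. Take the largest $\alpha$ in this subfamily. Since $\sigma_\rho(\lambda)\ge\lambda$, the corresponding $\rho>0$ has $C_\rho\ge c$.

(iii) Let $(q,s)$ attain $C_0$. Admissibility forces $q(k)>0$ for all $k$. Put $\chi(u)=\sqrt u-1-\frac12\log u$, which is positive except at $u=1$. For $y>0$,
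$$F_{1/2}(y,q)-1=\sum_kw_y(k)\,\chi\Big(\frac{q(k)}{w_y(k)}\Big)-\tfrac12D_1(w_y\|q)\ \ge\ \sum_{k=0}^1w_y(k)\,\chi\Big(\frac{q(k)}{w_y(k)}\Big).$$
Divide the last sum by $\sqrt{w_y(1)q(1)}$. The quotient is continuous in $y$. It is positive because $q(0)/w_y(0)>1$. Its $k=1$ term tends to $1$ both as $y\to0$ and as $y\to\infty$. So the quotient is bounded below by some $\tau\in(0,1)$.

Replacing $q(1)$ by $(1-\tau)^2q(1)$ therefore gives a $1$-admissible weight, and it strictly decreases $Z(q,s)$.

(iv) Fix $\tau\in(0,1)$. Let $q(0)=1$ and $q(k)=\tau$ for $k\ge1$. For $y\le1$ we have $F_\alpha(y,q)\ge1-\alpha y+\tau y/e$.

For $y\ge1$, $w_y$ is a mixture of translates of $w_1$. By concavity, $F_\alpha(y,q)\ge\tau\sum_kw_1(k)^\alpha$, which tends to infinity as $\alpha\to0$.

So $q$ is admissible for large $\rho$. With $s=\sqrt\tau$, its value in (1) is at most $(r+1)\sqrt\tau$. ∎

**Proof of the lower bound in Theorem 1(a).** Fix $0<\rho\le1$ and $0<c<C_\rho$. (If $C_\rho=0$ there is nothing to prove.) Take $P$ from Lemma 5(i), and note that $\bar x>0$. Let $Q$ attain $I_\alpha(P)$, and put $F_x=F_\alpha(x,Q)$. Differentiating the objective along $(1-t)Q+t\mathbf 1_{\{k\}}$ at $t=0^+$ gives
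$$\sum_xP(x)\frac{w_x(k)^\alpha}{F_x}\le Q(k)^\alpha\qquad\text{for all }k.\tag{8}$$

Choose $n$-types $P_n\to P$ on the support of $P$, and let $X^n$ be uniform on the type class of $P_n$. Each $x^n$ in this class has probability at most $e^{o(n)}\prod_iP(x_i)$. It also satisfies $\prod_iF_{x_i}=e^{-n(1-\alpha)I_\alpha(P)+o(n)}$. By (8), uniformly in $z$,
$$\mathbb E\prod_iw_{X_i}(z_i)^\alpha\le e^{-n(1-\alpha)I_\alpha(P)+o(n)}\prod_iQ(z_i)^\alpha .$$
By (2), some code of rate $R$ in this type class has error probability at most $e^{-n\rho(I_\alpha(P)-R)+o(n)}$ on the product Poisson channel.

All its codewords have the same sum $S=n\bar x+o(n)$. Divide them by $S$ to get probability vectors. Let $\epsilon_t$ be the maximum-likelihood error probability of this code with $t$ samples. It is nonincreasing in $t$.

On the Poisson channel, the total count $T\sim w_S$ is independent of the message. Given $T=t$, the output is multinomial with $t$ samples. So the Poisson error probability is
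$$\mathbb E\,\epsilon_T\ge\epsilon_N\,w_S(\min(N,\lfloor S\rfloor))=\epsilon_N\,e^{-nd(r\|\max(\bar x,r))+o(n)} .$$
Hence $\epsilon_N\le e^{-n\rho(c-R)+o(n)}$. Let $c\uparrow C_\rho$ and optimize over $\rho$. ∎

## 4. A sphere-packing bound

Call a weight **$K$-regular** if $K^{-1}\le q(k)\sqrt{k+1}\le K$ for all $k$. Put
$$\gamma(\rho)=\frac{1+\rho}{2\rho}\log(1+\rho),\qquad\gamma(0)=\tfrac12 .$$
This function is continuous and increases to infinity.

**Lemma 6.** Fix $K$ and $\bar\rho$. Let $q$ be $K$-regular and $0\le\rho\le\bar\rho$.

(a) Let $y\geq 0$, and let $X$ have law proportional to $w_y^\alpha q^{1-\alpha}$. Then, with $c=c(K,\bar\rho)$,
$$\mathbb E(X-y)^2\le c(1+y),\qquad \mathbb E\log^2\frac{w_y(X)}{q(X)}\le c.$$

(b) If $q(k)\sqrt{2\pi k}\to1$, then $D_\alpha(w_y\|q)\to-\gamma(\rho)$ as $y\to\infty$, uniformly in $\rho\in[0,\bar\rho]$.

*Proof.* The case $y=0$ is trivial. For $y>0$ we have
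$$w_y(k)=w_k(k)e^{-d(k\|y)},\qquad w_k(k)\asymp(k+1)^{-1/2},\qquad d(k\|y)\ge(\sqrt k-\sqrt y)^2.$$
The sum of $(k+1)^{-1/2}$ over those $k$ with a given value of $\lfloor\sqrt k\rfloor$ is at most $3$. Therefore
$$\sup_y\sum_k(k+1)^{-1/2}e^{-\beta d(k\|y)}<\infty\qquad\text{for every }\beta>0.\tag{9}$$

(a) We have $w_y(k)^\alpha q(k)^{1-\alpha}\asymp(k+1)^{-1/2}e^{-\alpha d(k\|y)}$. This is at least a constant times $w_y(k)$, so the normalizing sum is bounded below. By (9), $\mathbb Ee^{\alpha d(X\|y)/2}$ is bounded, and hence so is $\mathbb E\,d(X\|y)^2$. Both claims now follow from
$$\log\frac{w_y(k)}{q(k)}=-d(k\|y)+O(1),\qquad (k-y)^2\le8y\,d(k\|y)+2d(k\|y)^2.$$

(b) Let $X\sim w_y$, and let $G$ be standard normal. By the central limit theorem and Stirling's formula,
$$\log\frac{q(X)}{w_y(X)}=d(X\|y)+\log\frac{q(X)}{w_X(X)}$$
converges in law to $G^2/2$. By (9), its exponential moments of each order in $(0,1)$ are bounded in $y$. It is also bounded below.

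Uniform integrability gives $F_\alpha(y,q)\to\mathbb Ee^{(1-\alpha)G^2/2}=\alpha^{-1/2}$ and $D_1(w_y\|q)\to-\frac12$. The convergence of $D_\alpha$ is uniform in $\rho$, because these functions are monotone in $\rho$ and the limit is continuous. ∎

A **regular family** is a family $(q_\rho)_{0\le\rho\le\bar\rho}$ with three properties:

* each $q_\rho$ is $\rho$-admissible;
* all $q_\rho$ are $K$-regular for a common $K$;
* $\log q_\rho(k)$ is continuous in $\rho$, uniformly in $k$.

Let $\varepsilon_L(n,N,M)$ be the least average error probability when the decoder outputs a list of at most $L$ messages.

**Proposition 7.** Fix a regular family and $\eta>0$. Let $n\to\infty$, with $N,M,L$ depending on $n$ and $N/n$ bounded away from zero. Put
$$B=n^{1/4}\sqrt N,\qquad\Omega=\{z\in\mathbb N_0^n:N\le|z|\le N+2B\},$$
$$R_n=\frac1n\log\frac ML,\qquad g_n(\rho)=\frac1n\log\sum_{z\in\Omega}q_\rho^{\otimes n}(z).$$
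Suppose that $g_n(\bar\rho)\le R_n-\eta$ for all large $n$. Then
$$-\tfrac1n\log\varepsilon_L(n,N,M)\le A_n+o(1),\qquad A_n:=\max_{0\le\rho\le\bar\rho}\rho\,(g_n(\rho)-R_n+\eta).$$
If moreover $\bar\rho=0$, then $\varepsilon_L(n,N,M)\to1$.

*Proof.* All estimates below are uniform in the codeword and in $\rho$.

*Step 1: choosing the intensity.* Fix a codeword $p$. For $S>0$ put
$$\Pi=\bigotimes_iw_{Sp_i},\qquad V=\frac{\Pi^\alpha(q_\rho^{\otimes n})^{1-\alpha}}F,\qquad\ell=\log\frac\Pi{q_\rho^{\otimes n}},$$
where $F$ makes $V$ a probability measure. Admissibility gives $F\ge1$. Since $V$ is a product measure, Lemma 6(a) gives
$$\big|\mathbb E_V|z|-S\big|\le\sqrt{cn(n+S)},\qquad\operatorname{Var}_V|z|\le c(n+S),\qquad\operatorname{Var}_V\ell\le cn.$$

As $S$ varies, $V$ is an exponential family with statistic $|z|$ and parameter $\alpha\log S$. So $\mathbb E_V|z|$ increases strictly from $0$ to $\infty$. Choose the unique $S=S(\rho)$ with $\mathbb E_V|z|=N+B$.

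The first estimate above gives $S=O(N)$. By Chebyshev's inequality, the set
$$\mathcal T=\{z\in\Omega:\ V(z)>0,\ |\ell(z)-\mathbb E_V\ell|\le n^{2/3}\}$$
has $V(\mathcal T)=1-O(n^{-1/3})$.

*Step 2: choosing the order.* With $S=S(\rho)$, define
$$a(\rho)=\frac1n\mathbb E_V\log\frac V\Pi\ge0,\qquad b(\rho)=g_n(\rho)+\frac1n\mathbb E_V\log\frac V{q_\rho^{\otimes n}} .$$
For fixed $n$ and $p$, all the series involved converge locally uniformly in $(\rho,S)$. So $S(\rho)$, $a(\rho)$ and $b(\rho)$ are continuous. On the support of $V$,
$$\log\frac V\Pi=-(1-\alpha)\ell-\log F,\qquad\log\frac V{q_\rho^{\otimes n}}=\alpha\ell-\log F.\tag{10}$$
Since $\rho\alpha=1-\alpha$ and $F\ge1$, it follows that
$$a(\rho)\le\rho\,(g_n(\rho)-b(\rho)).$$

This shows $b(\rho)\le g_n(\rho)$ for $\rho>0$. For $\rho=0$ the same inequality follows directly from admissibility. Hence $b(\bar\rho)\le R_n-\eta$.

Choose the least $\rho$ with $b(\rho)\le R_n-\eta$. Either $\rho=0$ and $a(\rho)=0$, or $b(\rho)=R_n-\eta$. In both cases $a(\rho)\le A_n$.

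Make these choices for every message $m$, obtaining $\rho_m,\Pi_m,V_m,\mathcal T_m$. Let $\hat Q_\rho=e^{-ng_n(\rho)}q_\rho^{\otimes n}$, a probability measure on $\Omega$. By (10), on $\mathcal T_m$ we have
$$V_m\le e^{nA_n+n^{2/3}}\,\Pi_m,\qquad V_m\le e^{n(R_n-\eta)+n^{2/3}}\,\hat Q_{\rho_m}.\tag{11}$$

*Step 3: changing measure.* Extend the decoder to $z\in\Omega$ by keeping a uniformly random subset of $N$ of the $|z|$ samples. Let $\phi_m(z)$ be the probability that its list contains $m$. Then $\sum_m\phi_m(z)\le L$.

Under $\Pi_m$, given any value of $|z|\ge N$, the retained counts have exactly the channel's output law for message $m$. So the error probability $\epsilon_m$ of that message satisfies
$$\epsilon_m\ge\sum_{z\in\mathcal T_m}\Pi_m(z)(1-\phi_m(z)).\tag{12}$$

By compactness there is a finite set $J\subset[0,\bar\rho]$, independent of $n$, such that every $\log q_\rho$ is uniformly within $\eta/4$ of some $\log q_{\rho'}$ with $\rho'\in J$. Then $\hat Q_\rho\le e^{n\eta/2}\sum_{\rho'\in J}\hat Q_{\rho'}$ for all $\rho$. The second inequality in (11) gives
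$$\frac1M\sum_m\sum_{z\in\mathcal T_m}V_m(z)\phi_m(z)\le\frac LM\,|J|\,e^{n(R_n-\eta/2)+n^{2/3}}\to0 .$$
Thus $\frac1M\sum_m\sum_{\mathcal T_m}V_m(1-\phi_m)\to1$. The first inequality in (11), together with (12), proves the bound on the exponent.

If $\bar\rho=0$, then $V_m=\Pi_m$, and (12) gives $\varepsilon_L\to1$. ∎

## 5. The converses

### 5.1 Fixed $r$

**Lemma 8.** For any $r,\eta>0$ and $\bar\rho\ge0$, there are a regular family $(\tilde q_\rho)_{0\le\rho\le\bar\rho}$ and a bounded function $s_\rho>0$ such that
$$rs_\rho+\log Z(\tilde q_\rho,s_\rho)\le C_{(\rho-\eta)_+}(r)+\eta\qquad(0\le\rho\le\bar\rho).$$

*Proof.* We first build a continuous path of pairs $(q_\rho,s_\rho)$. Let $\rho_j=j\eta/2$. For each of the finitely many $j$ needed, choose a $\rho_j$-admissible pair $(q^{(j)},s^{(j)})$ with $s^{(j)}>0$ and with value in (1) at most $C_{\rho_j}+\eta/2$. On $[0,\rho_1]$ use the pair with $j=0$.

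For $j\ge1$, the pairs numbered $j-1$ and $j$ are both $\rho_j$-admissible. Transform them as in (5), using the parameter $\rho_j$ and $Z=Z(q,s)$, into triples $(Q,\lambda,\log Z)$. Interpolate these triples linearly over $[\rho_j,\rho_{j+1}]$, and transform back.

In these coordinates, $\rho_j$-admissibility is the convex condition that $D_{1/(1+\rho_j)}(w_x\|Q)\le\lambda x+\log Z$ for all $x$. The value $r\sigma_{\rho_j}(\lambda)+\log Z$ is also convex. So on this interval $q_\rho$ is $\rho_j$-admissible, with value at most
$$C_{\rho_{j-1}}+\eta/2\le C_{(\rho-\eta)_+}+\eta/2.$$
Along the whole path, each $q_\rho(k)$ is continuous in $\rho$. For some $A\geq1$ we have $A^{-1}\le s_\rho\le A$ and $q_\rho(k)\le Ae^{Ak}$.

We now make the path regular. Put
$$h(k)=\min\{\tau,(2\pi(k+1))^{-1/2}\},\qquad\tilde q_\rho(k)=e^\tau\big(q_\rho(k)\mathbf 1_{k\le k_0}+h(k)\big).$$
These weights have a common regularity constant, and $\log\tilde q_\rho(k)$ is continuous in $\rho$ uniformly in $k$. Also
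$$Z(\tilde q_\rho,s_\rho)\le e^\tau\Big(Z(q_\rho,s_\rho)+\frac\tau{1-e^{-1/A}}\Big),\qquad Z(q_\rho,s_\rho)\ge1.$$
So we can fix $\tau>0$, independently of $k_0$, such that the value increases by at most $\eta/2$.

It remains to choose $k_0$ so that $\tilde q_\rho$ is $\rho_j$-admissible for $\rho\in[\rho_j,\rho_{j+1}]$. By Lemma 6(b), there is $y_0$ with $D_1(w_y\|h)\le0$ for $y\ge y_0$. Since $\tilde q_\rho\ge h$, this handles $y\ge y_0$ for all orders and all $k_0$.

Let $y\le y_0$. If $j\ge1$ and $\beta=1/(1+\rho_j)$, then
$$F_\beta(y,\tilde q_\rho)\ge e^{\tau(1-\beta)}\Big(1-\sum_{k>k_0}\Big(\frac{y_0^k}{k!}\Big)^\beta Ae^{Ak}\Big).$$
If $j=0$, then
$$D_1(w_y\|\tilde q_\rho)\le-\tau+\sum_{k>k_0}\frac{y_0^k}{k!}\log\frac{Ae^{Ak}}{h(k)}.$$
Both series converge, and there are only finitely many $j$. So any sufficiently large $k_0$ works. ∎

**Completion of the proof of Theorem 1.** Let $N/n\to r$ and $\frac1n\log(M/L)\to R>0$. For the family in Lemma 8, uniformly in $\rho$,
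$$g_n(\rho)\le\frac{N+2B}n\,s_\rho+\log Z(\tilde q_\rho,s_\rho)\le C_{(\rho-\eta)_+}+\eta+o(1).$$
By Lemma 5(iv), we can fix $\bar\rho\ge1$ with $C_{\bar\rho-1}<R/2$. For $\eta<\min(1,R/6)$, Proposition 7 applies. It bounds the upper limit of the exponent by
$$\sup_{\rho\le\bar\rho}\rho\,(C_{(\rho-\eta)_+}-R+2\eta)\le E_{\rm sp}(R,r)+\eta C_0+2\bar\rho\eta .$$
Letting $\eta\to0$ gives
$$\limsup-\tfrac1n\log\varepsilon_L(n,N,M)\le E_{\rm sp}(R,r).\tag{13}$$
With $L=1$, this completes (a).

If $R>C_0$, take $\bar\rho=0$ and $\eta<(R-C_0)/3$. Proposition 7 then gives $\varepsilon\to1$. The rest of (b) follows from Lemma 5(ii).

For (c), the strict inequality is Lemma 5(iii). If $R\ge C_1$, the terms with $\rho\ge1$ in the definition of $E_{\rm sp}$ are nonpositive, so $E_{\rm sp}=E_{\rm r}$. ∎

### 5.2 Proof of Theorem 3

Fix $\bar\rho\ge0$ and $\eta\in(0,1)$. Let $u(k)=(2\pi k)^{-1/2}$ for $k\ge1$, and $u(0)=A\ge1$.

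Apply Lemma 6(b) with $A=1$. It gives $y_0$ such that $D_\alpha(w_y\|u)\le\eta-\gamma(\rho)$ for all $y\ge y_0$ and $\rho\le\bar\rho$. Increasing $A$ preserves this inequality.

By Stirling's bound, $w_y(k)\le w_k(k)\le u(k)$ for $k\ge1$. So for $y\le y_0$,
$$D_\alpha(w_y\|u)\le D_1(w_y\|u)\le-e^{-y_0}\log A.$$
Fix $A$ so large that this is at most $-\gamma(\bar\rho)$. Then $q_\rho=e^{\eta-\gamma(\rho)}u$ is a regular family.

Take $s=1/(2r)$. Comparison with an integral gives $Z(u,s)\le A+\sqrt r$. Also $c:=\sup_t\sum_{k=0}^tu(k)u(t-k)$ is finite. For each value of $|z|$, sum over the last two coordinates first. This gives
$$\sum_{z\in\Omega}u^{\otimes n}(z)\le(2B+1)\,c\,e^{s(N+2B)}(A+\sqrt r)^{n-2}=r^{(n-1)/2}e^{n/2+o(n)},$$
where we used $B=n^{3/4}\sqrt r$ and $r\to\infty$. Since $\log M=\frac{n-1}2\log r-\frac n2\log\mu+o(n)$, taking $L=1$ we obtain
$$g_n(\rho)-R_n\le\tfrac12\log(e\mu)-\gamma(\rho)+\eta+o(1).$$

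If $\mu<1$, take $\bar\rho=0$ and $\eta$ small. Proposition 7 gives $\varepsilon\to1$.

If $\mu\ge1$, take $\bar\rho$ with $\gamma(\bar\rho)>\frac12\log(e\mu)+3$. Apply Proposition 7 and let $\eta\to0$. The upper limit of the exponent is at most
$$\max_{\rho\ge0}\Big[\frac\rho2\log(e\mu)-\frac{1+\rho}2\log(1+\rho)\Big]=\frac12(\mu-1-\log\mu).$$
For $1<\mu\le2$, Theorem 2(a) gives the matching lower bound. For $\mu=1$ the lower bound is trivial. ∎

## 6. Proof of Theorem 4

### 6.1 A straight-line bound

**Lemma 9.** Let $k$ be an integer with $1\le k\le n/4$. Put $L=\binom{n+k-1}k+n-1$ and $\omega=\frac12\sqrt{k/n}-\frac1n$. For $N_1\ge0$ and $N_2\geq1$,
$$\varepsilon(n,N_1+N_2,M)\ge\tfrac12\,\omega^{N_2}\,\varepsilon_L(n,N_1,M).$$

*Proof.* We first show that among any $L+1$ codewords, some two have overlap $\sum_i\min(p_i,p_i')\ge\omega$.

Put $h=1/(2\sqrt{kn})$. Call $p$ *flat* if its coordinates of size at most $h$ carry mass at least $\frac12$. If $p$ is not flat, then
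$$\sum_i\lfloor p_i/h\rfloor\ge\sum_{i:\,p_i>h}\frac{p_i}{2h}\ge\frac1{4h}\ge k.$$
So $p\ge hv$ coordinatewise for some $v\in\mathbb N_0^n$ with $|v|=k$. If more than $\binom{n+k-1}k$ of the codewords are not flat, two of them share such a $v$. Their overlap is at least $kh\ge\omega$.

Otherwise, at least $n$ codewords are flat. Take $n$ of them and set their coordinates larger than $h$ to zero, obtaining $f^1,\dots,f^n$. By Cauchy–Schwarz, $\|\sum_jf^j\|_2^2\ge n/4$, while each $\|f^j\|_2^2\le h$. So some distinct pair has inner product at least $(\frac14-h)/n$. Since $\min(a,b)\ge ab/h$ for $a,b\in[0,h]$, this pair has overlap at least $\frac1{4nh}-\frac1n=\omega$.

Now give the decoder the samples in order, and fix the values of the first $N_1$. Let $u_1\ge\dots\ge u_M$ be the joint probabilities of these samples with each message. Their contribution to the optimal list error is $\sum_{m>L}u_m$.

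Insert the messages into a pool in this order. Whenever the pool reaches size $L+1$, remove a pair with overlap at least $\omega$. Both members of the $j$th pair have $u_m\geq u_{L+2j-1}$.

For every value of the last $N_2$ samples, at least one member of each pair is decoded incorrectly. Summing over these values, the $j$th pair contributes at least $u_{L+2j-1}\omega^{N_2}$ to the error probability. The pairs are disjoint, and $\sum_ju_{L+2j-1}\ge\frac12\sum_{m>L}u_m$. Summing over the first $N_1$ samples finishes the proof. ∎

Take $k=\lfloor\kappa n\rfloor$, so that $\frac1n\log L\to\Psi(\kappa)$, and take $N_1=\lfloor tN\rfloor$. Lemma 9 and (13) give
$$\overline E(R,r)\le E_{\rm sp}(R-\Psi(\kappa),tr)+\frac{(1-t)r}2\log\frac4\kappa\tag{14}$$
whenever $0<\kappa\le\frac14$, $\Psi(\kappa)<R$ and $0\le t<1$. For $t=0$ the first term is read as $0$, because $\varepsilon_L(n,0,M)=1-L/M\to1$.

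### 6.2 Proof of part (a)

For the upper bound, take $t=0$ and $\kappa=R/(2\log(1/R))$ in (14). This is allowed for small $R$, since $\Psi(\kappa)\sim R/2$.

For the lower bound, let $R<e^{-2}$ and $k=\lceil n\sqrt R\rceil$. Let $X$ be the size of the intersection of a fixed $k$-subset of $\{1,\dots,n\}$ with a uniformly random $k$-subset. Its exponential moments are at most those of the corresponding binomial variable [12, Theorem 4]. So $\mathbb Ee^X\le e^{(e-1)k^2/n}$, and
$$\mathbb P(X\ge ek^2/n)\le e^{-k^2/n}\le e^{-nR}.$$

A greedy choice therefore gives $M=\lceil e^{nR}\rceil$ sets of size $k$ with pairwise intersections smaller than $ek^2/n$. Use the uniform distributions on these sets as codewords, and decode to any set that contains all the samples. The error probability is at most $M(ek/n)^N$. Its exponent is $\frac r2\log\frac1R-r-R$. ∎

### 6.3 Proof of part (b)

**Lemma 10.** For each $\rho\ge0$, $C_\rho(r)\sim\alpha\,r\log(1/r)$ as $r\to0$.

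*Proof.* First let $\rho>0$.

*Upper bound.* Let $r$ be so small that $r^{-\alpha}\ge2$. Put $q(0)=1$ and $q(k)=K2^{-k}r^{1-\alpha k}$ for $k\ge1$. With $e^s=r^{-\alpha}$, the value in (1) is $\alpha r\log(1/r)+\log(1+Kr)$. We show that $q$ is admissible for a large $K$ depending only on $\rho$.

Let $j=\lfloor1/\alpha\rfloor\geq1$. For $y>0$ and $k\ge1$,
$$w_y(k)^\alpha q(k)^{1-\alpha}=e^{-\alpha y}\,y\,\frac{(K2^{-k})^{1-\alpha}}{k!^\alpha}\,(yr^{\alpha-1})^{\alpha k-1}.$$
The last factor is at least $1$ for one of $k=j$ and $k=j+1$. So for large $K$, we have $F_\alpha(y,q)\ge e^{-\alpha y}(1+2y)\ge1$ when $y\le1$.

For $k>j$ we have $q(k)\ge K2^{-j-1}$. So when $y\ge1$,
$$F_\alpha(y,q)\ge(K2^{-j-1})^{1-\alpha}\sum_{k>j}w_1(k),$$
which is at least $1$ for large $K$.

*Lower bound.* Let $(q,s)$ attain (1), and put $Z=Z(q,s)$. Then $1\le q(0)\le Z\le e^{\Psi(r)}$. Admissibility at $y=e^{-\rho s}$ and Hölder's inequality give
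$$\begin{aligned}1+\alpha y\le e^{\alpha y}&\le q(0)^{1-\alpha}+\sum_{k\ge1}k!^{-\alpha}(q(k)e^{-sk})^{1-\alpha}\\&\le Z^{1-\alpha}+(e-1)^\alpha(Z-1)^{1-\alpha}\le1+3(Z-1)^{1-\alpha}.\end{aligned}$$
Hence $\alpha e^{-\rho s}\le3(e^{\Psi(r)}-1)^{1-\alpha}$. Since $\Psi(r)\sim r\log(1/r)$, this gives $s\ge(\alpha-o(1))\log(1/r)$. Finally, $C_\rho\ge rs$.

The case $\rho=0$ follows from $C_\rho\le C_0\le\Psi(r)$ by letting $\rho\downarrow0$. ∎

Thus $C_\rho(r)/C(r)\to1/(1+\rho)$. By monotonicity, the convergence is uniform on bounded intervals of $\rho$.

Suppose $R/C(r)\to\theta\in(0,1]$. For small $r$, all terms with $\rho\ge1/\theta$ in the definition of $E_{\rm sp}$ are negative. Therefore
$$\frac{E_{\rm sp}(R,r)}{C(r)}\to\max_{\rho\ge0}\rho\Big(\frac1{1+\rho}-\theta\Big)=(1-\sqrt\theta)^2.$$
Likewise, $E_{\rm r}(R,r)/C(r)$ tends to the maximum over $\rho\le1$. That maximum is the function stated in Theorem 4(b). By Theorem 1(a), this proves the lower bound for all $\theta$, and the upper bound for $\theta\ge\frac14$.

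For $\theta<\frac14$, apply (14) with $t=4\theta$ and $\kappa=r/\log(1/r)$. We have
$$\Psi(\kappa)=o(C(r)),\qquad C(tr)\sim tC(r),\qquad r\log(4/\kappa)\sim C(r).$$
In particular, $(R-\Psi(\kappa))/C(tr)\to\frac14$. Hence
$$\limsup_{r\to0}\frac{\overline E(\theta C(r),r)}{C(r)}\le\frac t4+\frac{1-t}2=\frac12-\theta .\qquad∎$$
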